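\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bE}{\overline{\mathbf{E}}}
\newcommand{\bP}{\overline{\mathbf{P}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\begin{document}

\title{Zero power variation and the exact domain of the It\^o--Stratonovich formula for Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centered Gaussian process with stationary increments and H\"older paths, whose squared canonical metric $\delta^2$ is increasing and concave. We find all $f$ with $f'\in L^2_{loc}$ for which the symmetric integral $\int f'(X)d^\circ X$ exists. It exists if and only if the local $L^2$ modulus of smoothness of $f$ satisfies
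\[
\omega_3(f,\delta(\eps))=o(\sqrt\eps),
\]
and the It\^o--Stratonovich formula then holds. For symmetric integrals of any odd order $m$ the criterion uses $\omega_m$. The case $f(x)=x^m$ is the condition $\delta(r)=o(r^{1/(2m)})$ of Russo and Viens for zero $m$th variation. For fractional Brownian motion with $1/6<H<1/2$ the domain is the local little Besov space $b^{1/(2H)}_{2,\infty}$, and Tanaka's formula holds exactly when $H>1/3$. We also give sufficient conditions for non-stationary Gaussian processes, and show that the threshold $1/6$ fails for Volterra integrals of general martingales.
\end{abstract}

\textbf{MSC Classification}: 60G15; 60G22; 60H05; 60H07.

\section{Introduction}

This article identifies the functions for which the first-order chain rule holds along an irregular Gaussian path. We first recall how this question is tied to odd power variations.

\subsection{Historical background}

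The symmetric integral of Russo and Vallois \cite{RVa} is the limit in probability of
\[
\frac1\eps\int_0^t\frac{g(X_s)+g(X_{s+\eps})}2\,(X_{s+\eps}-X_s)\,ds .
\]
For smooth $g=f'$, the first obstruction to the identity $f(X_t)-f(X_0)=\int_0^tg(X)d^\circ X$ is the signed cubic variation \cite{ER}. For fractional Brownian motion (fBm) this obstruction vanishes exactly when $H>1/6$ \cite{CN,GNRV}. The paper \cite{GNRV} proves the identity for $f\in C^6$ in that range, and reaches smaller $H$ with integrals of higher order.

Russo and Viens \cite{RV} went beyond self-similar processes. Their Theorem 6 says that a Gaussian process with stationary increments and increasing concave $\delta^2$ has zero $m$th variation in mean square, for odd $m\ge3$, if and only if $\delta(r)=o(r^{1/(2m)})$. They also obtain the It\^o formula for $f\in C^6$ under monotonicity and coercivity assumptions. (We number results as in the arXiv version.)

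\subsection{Specific motivations}

That criterion concerns the single function $x^m$. For Brownian motion, on the other hand, the chain rule holds whenever $f'\in L^2_{loc}$, by the theorem of F\"ollmer, Protter and Shiryaev \cite{FPS}. We seek one necessary and sufficient condition, on the pair $(X,f)$, which contains both facts.

\subsection{Summary of results and structure of article}

Section \ref{DEF} contains the definitions. Our main result is in Section \ref{STOCH}.

\begin{itemize}
\item Let $X$ have stationary increments, increasing concave $\delta^2$ and H\"older paths, and let $f'\in L^2_{loc}$. The symmetric integral of order $m$ of $f'(X)$ exists \emph{if and only if} $\omega_m(f,\delta(\eps))=o(\sqrt\eps)$ on bounded intervals. When it exists, it obeys the chain rule [Theorem \ref{main}].
\item For a class of non-stationary processes which includes Riemann--Liouville fBm, a similar condition is sufficient, also for Riemann sums. With $m=3$ and $\delta(r)=o(r^{1/6})$ it admits every $f\in W^{3,2}_{loc}$ [Theorem \ref{nonstatIto}].
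\end{itemize}

Sections \ref{GAUSS} and \ref{NGC} deal with variations.

\begin{itemize}
\item Odd functionals of negatively correlated Gaussian increments satisfy a Bessel-type inequality with constant $2$ [Theorem \ref{obtuse}]. It controls weighted variations with weights in $L^2$ [Theorem \ref{weighted}].
\item The condition $\delta(r)=o(r^{1/(2p)})$ is necessary and sufficient for the signed $p$th variation to exist, for every real $p>1$ [Theorem \ref{power}].
\item For each $H<1/3$, some martingale with bounded volatility has a Riemann--Liouville integral of index $H$ whose approximate cubic variation has unbounded mean [Proposition \ref{counter}]. Thus \cite[Theorem 11]{RV} does not hold as stated.
\end{itemize}

Three technical lemmas are proved in the Appendix. All results are one-dimensional, and convergence is at fixed times. We prove necessity only for stationary increments and for regularizations.

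\subsection{Relation with other recent work}

For fBm with $1/6<H<1/2$, the best earlier result we know is due to Matsuda and Perkowski \cite{MP}. By stochastic sewing they obtain convergence of trapezoidal sums for $g\in C^\alpha$ with $\alpha>1/(2H)-1$. The same H\"older range appears for $H>1/4$ in \cite{ORV}, and Sobolev estimates for the associated random current are given in \cite{FGR}. These works also treat several dimensions. In dimension one we replace the H\"older scale by the $L^2$ scale, reach the endpoint, prove the converse, and drop self-similarity. Limits in law for smooth integrands at critical exponents are studied in \cite{BNN,HJN}. The preprint \cite{RV09} proves the sufficient condition for non-integer powers under an extra regularity assumption.

The favorable sign of off-diagonal covariances was used for pure powers in \cite[Theorem 6, Step 3]{RV}, and Theorem \ref{obtuse} develops that idea. It plays the role which the forward--backward decomposition of Lyons and Zheng \cite{LZ} plays for reversible Markov processes. From that theory we also borrow the use of Lebesgue measure as initial law. Testing a bounded function of a random variable against a divergence, as in our proof of necessity, is a standard device of Malliavin calculus \cite{N}.

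\section{Definitions\label{DEF}}

Fix $T>0$ and let $0<\eps\le1$. Except in Section \ref{NGC}, $X$ is a measurable centered Gaussian process on $[0,\infty)$, continuous in $L^2$, with $X_0=0$. Put $\delta(s,t)=\|X_t-X_s\|_{L^2}$, and let $\delta(r)$ be the supremum of $\delta(s,t)$ over $s,t\le T+1$ with $|t-s|\le r$. We write
\[
h=\delta(\eps),\qquad \Delta_s=X_{s+\eps}-X_s,\qquad S_s=\tfrac12(X_s+X_{s+\eps}),
\]
and $[X,p]_\eps=\eps^{-1}\int_0^T|\Delta_s|^p\sgn(\Delta_s)ds$. We use three conditions.

\begin{description}
\item[(S)] $\delta^2(s,t)=\gamma(|t-s|)$, where $\gamma$ is nondecreasing, concave and not identically zero.
\item[(C)] (on a time interval) Whenever $s\le t\le u\le v$ lie in that interval, $\E[(X_t-X_s)(X_v-X_u)]\le0$ and $\delta(t,u)\le\delta(s,v)$.
\item[(A)] For every $a\in(0,T]$, (C) holds on $[a,2a]$ and
\[
\operatorname{Var}(X_a\mid X_t-X_a,\ a\le t\le T+1)\ge ca,
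\]
with $c>0$ independent of $a$.
\end{description}

Let $\nu$ be a symmetric probability measure on $[-\frac12,\frac12]$, other than Lebesgue measure, and put $\mu=\nu-d\theta$. The \emph{order} of $\nu$ is the least $m$ with $\int\theta^{m-1}\mu(d\theta)\ne0$. It is odd and at least $3$. Following \cite{GNRV}, the $\nu$-symmetric integral of $g(X)$ is the limit in probability of
\[
\mathcal I_\eps(g,t)=\frac1\eps\int_0^t\Delta_s\int g(S_s+\theta\Delta_s)\,\nu(d\theta)\,ds .
\]
The usual symmetric integral has $\nu$ uniform on $\{\pm\frac12\}$, and $m=3$. The modulus of smoothness on a bounded interval $I$ is
\[
\omega_n(f,k,I)=\sup_{0<y\le k}\Big\|\sum_{i=0}^n(-1)^i\binom ni f(\cdot+iy)\Big\|_{L^2(I)} .
\]

We denote by $\bP$ the measure $dx\otimes\mathbf P$ on $\R\times\Omega$, and by $\bE$ its integral. Under $\bP$, functionals of the path are evaluated at $x+X$. The $H_n$ are the monic Hermite polynomials, $\zeta$ is a standard normal variable, and $\hat q(\xi)=\int e^{-i\xi x}q(x)dx$. The positive constants $c,C$ may change from line to line.

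\section{Gaussian case\label{GAUSS}}

\subsection{An inequality for odd functionals}

\begin{theorem}\label{obtuse}
Let $[s_j,t_j]$ be finitely many non-overlapping subintervals of an interval on which (C) holds. Put $\Delta^j=X_{t_j}-X_{s_j}$ and $S^j=\frac12(X_{s_j}+X_{t_j})$. For all odd Borel functions $\phi_j:\R\to\mathbf C$ and all $\xi\in\R$,
\begin{equation}\label{bessel}
\E\Big|\sum_je^{i\xi S^j}\phi_j(\Delta^j)\Big|^2\le2\sum_j\E|\phi_j(\Delta^j)|^2 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: obtuse families.} Let $v_\alpha$ be unit vectors whose pairwise inner products are real and nonpositive. Then
\[
\Big\|\sum c_\alpha v_\alpha\Big\|^2\le\sum|c_\alpha|^2-\sum_{\alpha\ne\beta}|c_\alpha||c_\beta|\langle v_\alpha,v_\beta\rangle
=2\sum|c_\alpha|^2-\Big\|\sum|c_\alpha|v_\alpha\Big\|^2 .
\]
By conjugation we may take $\xi\ge0$. Discard the $j$ with $\Delta^j=0$, and put $D^j=\Delta^j/\|\Delta^j\|_{L^2}$. By Hermite expansion of the $\phi_j$, it suffices to show that
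\[
v_{j,l}=(-i)^le^{i\xi S^j}H_l(D^j)/\sqrt{l!},\qquad l\text{ odd},
\]
is such a family. For fixed $j$ it is orthonormal.

\step{Step 2: signs.} Suppose $t_n\le s_j$ and put $Z=S^j-S^n$. For $u\le s_j$,
\[
2\E[(S^j-X_u)\Delta^j]=\delta^2(u,t_j)-\delta^2(u,s_j)\ge0 .
\]
Hence $\beta=\E[ZD^j]\ge0$. In the same way $\alpha=\E[ZD^n]\ge0$, while $r=\E[D^nD^j]\le0$. The generating function of the Hermite polynomials gives
\[
\sum_{k,l}\frac{a^kb^l}{k!\,l!}(-i)^{k+l}\E[e^{i\xi Z}H_k(D^n)H_l(D^j)]
=e^{-\xi^2\E Z^2/2}\,e^{\xi\alpha a+\xi\beta b-rab}.
\]
All Taylor coefficients on the right are nonnegative. Since $(-i)^li^k=-(-i)^{k+l}$ for odd $k$, we get $\E[v_{j,l}\overline{v_{n,k}}]\le0$.
\end{proof}

Let $J$ be an interval such that $|J|\le\eps$, or such that (C) holds on $J+[0,\eps]$. Write $\eps^{-1}\int_J$ as the average over $r\in[0,\eps)$ of the sums over $J\cap(r+\eps\mathbf Z)$. Jensen's inequality and (\ref{bessel}) give, for odd $\phi$,
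\begin{equation}\label{besselc}
\E\Big|\frac1\eps\int_Je^{i\xi S_s}\phi(\Delta_s)ds\Big|^2\le\frac2\eps\int_J\E|\phi(\Delta_s)|^2ds .
\end{equation}
We combine this with Plancherel's identity in the starting point,
\begin{equation}\label{planch}
\bE\Big|\int_JF(x+S_s,\Delta_s)ds\Big|^2=\frac1{2\pi}\int\E\Big|\int_Je^{i\xi S_s}\hat F(\xi,\Delta_s)ds\Big|^2d\xi ,
\end{equation}
and with the following way of returning to $X_0=0$.

\begin{lemma}\label{start}
Assume (A) and let $0<a\le T$. On $[a,T+1]$, the law of $X$ is equivalent to the $\bP$-law of $x+X$, with density at most $Ca^{-1/2}$. Consequently, let $a_n\le T$ be a decreasing geometric sequence, and let $\Phi_n$ be functionals of the path on $[a_n,T+1]$ with $\bE\Phi_n^2\le Ba_n$. Then $\E(\sum_n\Phi_n)^2\le CB$.
\end{lemma}

\begin{proof}
The increments after time $a$ have the same law under both measures. Given them, the position at time $a$ is Gaussian with variance at least $ca$ in the first case, and is distributed by Lebesgue measure in the second. For the last claim, sum the bounds $\|\Phi_n\|_{L^2(\mathbf P)}\le CB^{1/2}a_n^{1/4}$.
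\end{proof}

\subsection{The case of stationary increments}

Assume (S). Only times up to $T+1$ matter, so we take $\gamma$ constant after $T+1$. As in P\'olya's criterion,
\[
\gamma(r)=\int\min(r,\ell)\lambda(d\ell),\qquad \lambda[r,\infty)=\gamma'(r-).
\]
Let $\mathcal W$ be a white noise on $\R\times(0,\infty)$ with control measure $\frac12dr\,\lambda(d\ell)$, and put
\begin{equation}\label{Y}
Y_t=\mathcal W(A_t),\qquad A_t=\{(r,\ell):t-\ell<r\le t\},\qquad t\in\R .
\end{equation}
This process is stationary, with covariance $\frac12\int(\ell-|r|)_+\lambda(d\ell)$, and we may take $X=Y-Y_0$. The set $A_0\setminus A_a$ has measure $\gamma(a)/2\ge ca$ and is disjoint from $A_t$ for all $t\ge a$. Concavity gives (C) everywhere. Hence (S) implies (A).

Let $D_s=\Delta_s/h$, and
\[
\rho(r)=\E[D_0D_r]=\frac{\gamma(|r+\eps|)+\gamma(|r-\eps|)-2\gamma(|r|)}{2h^2}.
\]
Then $\rho\le0$ outside $(-\eps,\eps)$, and $\int_\eps^\infty|\rho|=\frac1{2h^2}\int_0^\eps(\gamma(r+\eps)-\gamma(r))dr$. With the subadditivity of $\gamma$, this gives
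\begin{equation}\label{rho}
\int|\rho|\le3\eps,\qquad|\E[Y_t\Delta_s]|\le h^2/2,\qquad\int|\E[Y_t\Delta_s]|\,ds\le C\eps .
\end{equation}
Our lower bounds come from the next lemma, proved in the Appendix.

\begin{lemma}\label{triple}
Let $\Psi(r)=(\rho(r+\eps)-\rho(r))^2(\rho(r+\eps)+\rho(r))$. For a universal $c>0$,
\[
4\int\rho^3\ge\int\Psi\ge c\,\eps\Big(\frac{\eps\gamma'(\eps-)}{h^2}\Big)^3 .
\]
\end{lemma}

\begin{theorem}\label{power}
Assume (S) and let $p>1$ be real. Then $[X,p]_\eps$ converges in $L^2$ if and only if $\delta(r)=o(r^{1/(2p)})$, and the limit is then $0$. If $p$ is an odd integer, the same holds for convergence in probability.
\end{theorem}

\begin{proof}
\emph{Step 1: sufficient condition.} By (\ref{besselc}) with $\xi=0$, we have $\E[X,p]_\eps^2\le2T\,\E|\zeta|^{2p}\,h^{2p}/\eps$.

\step{Step 2: necessary condition.} Suppose $[X,p]_\eps$ converges in $L^2$. So does its component in the third chaos,
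\[
V_\eps=a\,h^p\eps^{-1}\int_0^TH_3(D_s)ds,\qquad a=(p-1)\E|\zeta|^{p+1}/6>0 .
\]
If $Z$ is a linear combination of the $Y_t$ with unit variance, (\ref{rho}) gives $\E[V_\eps H_3(Z)]=O(h^{p+1})$. Such $H_3(Z)$ are total in the third chaos of $Y$, so $V_\eps\to0$ in $L^2$. The sign of $\rho$ gives $\int(T-|r|)_+\rho^3dr\ge T\int\rho^3-\eps^2$. By Lemma \ref{triple},
\[
\E V_\eps^2\ge c\,\eps^2\gamma(\eps)^{p-3}\gamma'(\eps-)^3-Ch^{2p}.
\]
Thus $(\gamma^{p/3})'(\eps)=o(\eps^{-2/3})$, and integration yields $\gamma(\eps)^p=o(\eps)$. Finally, in a finite sum of chaoses, convergence in probability implies convergence in $L^2$ \cite[Theorem 6.12]{J}.
\end{proof}

The proof of necessity in \cite[Theorem 6, Step 4]{RV} bounds the first chaos component from below. That component equals $Ch^{p-1}\eps^{-1}\int_0^T\Delta_sds$, which tends to $0$ for every $\delta$. The argument above therefore also repairs that step.

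\subsection{Non-stationary case}

\begin{theorem}\label{weighted}
Assume (A), and let $F(x,y)$ be Borel and odd in $y$. For $t\le T$,
\[
\E\Big|\frac1\eps\int_0^tF(S_s,\Delta_s)ds\Big|^2\le\frac C\eps\sup_{s\le T}\int\E F(x,\Delta_s)^2dx .
\]
In particular, for $F(x,y)=g(x)|y|^p\sgn y$ the left side is at most $C_p\|g\|_2^2h^{2p}/\eps$.
\end{theorem}

\begin{proof}
Split $(0,t]$ into the intervals $J=(a,3a/2]$ with $a=(2/3)^nt$, $n\ge1$. Either $|J|\le\eps$ or $J+[0,\eps]\subset[a,2a]$. Apply (\ref{planch}), (\ref{besselc}) and Lemma \ref{start}.
\end{proof}

\begin{example}\label{volterra}\rm
Let $X_t=\int_0^tk(t-r)dW_r$, where $W$ is a Brownian motion and $k$ is positive, nonincreasing, convex and in $L^2(0,1)$. This includes Riemann--Liouville fBm with $H\le1/2$. We check (A). For $s\le u\le v$,
\[
\E[X_s(X_u-X_v)]=\int_0^sk(r)\big(k(u-s+r)-k(v-s+r)\big)dr
\]
increases with $s$ by convexity. This is the first half of (C). Next,
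\[
\delta^2(s,t)=\int_0^{t-s}k^2+\int_0^s(k(r)-k(r+t-s))^2dr
\]
increases with $t$. For $a\le s\le s'\le t\le2a$ it also gives
\[
\delta^2(s,t)-\delta^2(s',t)\ge\int_{t-s'}^{t-s}k^2-\int_s^{s'}k^2\ge0 .
\]
Lastly, the Laplace transform $\tilde k$ satisfies $z\tilde k(z)=k(\infty)+\int(1-e^{-z\ell})|k'(\ell)|d\ell$. The real part is at least $\tilde k(1)>0$ when $\operatorname{Re}z\ge1$. By the Paley--Wiener theorem, $k*\phi(t)=\min(t/a,1)$ has a solution with $\int_0^{T+1}\phi^2\le C/a$. The variable $\int_0^{T+1}\phi\,dW$ is orthogonal to the increments of $X$ on $[a,T+1]$ and has covariance $1$ with $X_a$. So the conditional variance in (A) is at least $a/C$.
\end{example}

\section{Non-Gaussian case\label{NGC}}

According to \cite[Theorem 11 and Example 13]{RV}, the process
\begin{equation}\label{mart}
X_t=\int_0^t(t-u)^{H-1/2}\sigma_u\,dW_u
\end{equation}
has zero cubic variation in mean square whenever $H>1/6$ and $\sigma$ is adapted and bounded. For $1/3<H\le1/2$ this follows from $\|\Delta_s\|_{L^6}\le C\eps^H$. Below $1/3$ it is false. The cause is the correlation between $\sigma$ and $W$, which is known to bias odd variations of semimartingales \cite{KP}.

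\begin{proposition}\label{counter}
For every $H\in(0,1/3)$ there is a continuous adapted $\sigma$ with $1\le\sigma^2\le3$ such that the process (\ref{mart}) satisfies $|\E[X,3]_\eps|\to\infty$.
\end{proposition}

\begin{proof}
Let $0<\beta<1-H$, $Z_u=\int_0^u(u-v)^{\beta-1/2}dW_v$, $\phi=2+\tanh$, and $\sigma_u=\phi(Z_u)^{1/2}$. Write $\Delta_s=\int G(u)\sigma_udW_u$. It\^o's formula, followed by the duality between the It\^o integral and the Malliavin derivative, gives
\[
\E\Delta_s^3=3\iint_{0<v<u}G(u)^2G(v)(u-v)^{\beta-1/2}\,\E[\sigma_v\phi'(Z_u)]\,dv\,du .
\]
Here $G(s+\eps a)=\eps^{H-1/2}k(a)$ with $k(a)=(1-a)_+^{H-1/2}-(-a)_+^{H-1/2}$. Put
\[
A(\beta)=\iint_{b<a<1}k(a)^2k(b)(a-b)^{\beta-1/2}db\,da .
\]
We have $k\in L^1\cap L^2$, and $k(b)\sim-(\frac12-H)|b|^{H-3/2}$ at $-\infty$. So $A$ converges absolutely, and is analytic, for $0<\operatorname{Re}\beta<1-H$. By dominated convergence,
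\[
\eps^{1-3H-\beta}\,\E[X,3]_\eps\to3A(\beta)\int_0^T\E[\sigma_s\phi'(Z_s)]ds ,
\]
and the last integral is positive. The tail of $k$ makes $A(\beta)\to-\infty$ as $\beta\uparrow1-H$. Hence the zeros of $A$ are isolated, and we may choose $\beta<1-3H$ with $A(\beta)\ne0$.
\end{proof}

\section{Stochastic calculus\label{STOCH}}

In this section $X$ is Gaussian with continuous paths, $\nu$ has order $m$, $g\in L^2_{loc}(\R)$, and $f$ is a primitive of $g$. Under (A), the variable $S_s+\theta\Delta_s$ has a density bounded by $Cs^{-1/2}$. So $\mathcal I_\eps(g,t)$ is well defined and does not depend on the version of $g$.

\begin{theorem}\label{main}
Assume (S), and that $\delta(r)=O(r^\kappa)$ for some $\kappa>0$. The following are equivalent.
\begin{description}
\item[(a)] For every $t\le T$, $\mathcal I_\eps(g,t)$ converges in probability as $\eps\to0$.
\item[(b)] For every $t\le T$, $\mathcal I_\eps(g,t)\to f(X_t)-f(X_0)$ in probability.
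\item[(c)] For every bounded interval $I$, $\omega_m(f,\delta(\eps),I)=o(\sqrt\eps)$.
\end{description}
\end{theorem}

The H\"older assumption is used only to prove that (a) implies (c).

\begin{theorem}\label{nonstatIto}
Assume (A), and that $\delta(\eps)\,\omega_{m-1}(g,\delta(\eps),I)=o(\sqrt\eps)$ for every bounded interval $I$. Then (b) holds. If moreover $g$ is Borel and locally bounded, and $\delta(r)=O(r^\kappa)$ for some $\kappa>0$, then
\[
\sum_j\Delta^j\int g(S^j+\theta\Delta^j)\nu(d\theta)\to f(X_t)-f(X_0)
\]
in probability along any partitions of $[0,t]$ whose mesh tends to $0$.
\end{theorem}

\begin{example}\rm
For $f(x)=x^m$, (c) reads $\delta(r)=o(r^{1/(2m)})$. For Brownian motion, (c) holds for every $g\in L^2_{loc}$. For fBm with $1/(2m)<H<1/2$, (c) reads $\omega_m(f,k,I)=o(k^{1/(2H)})$, which defines the local little Besov space $b^{1/(2H)}_{2,\infty}$. In this range (c) is equivalent to the condition of Theorem \ref{nonstatIto}, by the usual rule for derivatives in Besov spaces. It holds for all $g\in W^{s,2}_{loc}$ at the endpoint $s=1/(2H)-1$.
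\end{example}

\begin{example}\rm
Take fBm with $H\le1/2$, $m=3$, and $f(x)=|x|^\alpha$ with $1/2<\alpha<5/2$, $\alpha\ne2$. By scaling, $\omega_3(f,k,I)\asymp k^{\alpha+1/2}$ when $I$ is a neighborhood of $0$. So the integral exists if and only if $H(2\alpha+1)>1$. In particular
\[
|X_t|=\int_0^t\sgn(X_s)\,d^\circ X_s\qquad\text{for }H>1/3,
\]
and for $H\le1/3$ the symmetric integral of $\sgn(X)$ does not exist.
\end{example}

The class (A) is not comparable with the class in \cite[Theorem 15]{RV}. It imposes a sign on the covariances of increments. It does not involve the bound on the mixed derivative of $\delta^2$, or conditions (i)--(iii), of that theorem.

\subsection{The remainder and its norm}

Put $q=f^{(m)}=g^{(m-1)}$, a distribution, and
\[
F_q(x,y)=y\int g(x+\theta y)\mu(d\theta),\qquad\cR(q,J)=\frac1\eps\int_JF_q(S_s,\Delta_s)ds .
\]
Then
\[
\mathcal I_\eps(g,t)-\cR(q,[0,t])=\frac1\eps\int_0^t\big(f(X_{s+\eps})-f(X_s)\big)ds\to f(X_t)-f(X_0)\quad\text{a.s.}
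\]
The measure $\mu$ annihilates polynomials of degree at most $m-2$. Its $(m-1)$-fold primitive $P$ is therefore bounded, even and supported in $[-\frac12,\frac12]$, with $\int P\ne0$, and
\begin{equation}\label{peano}
F_q(x,y)=y^m\int q(x+\theta y)P(\theta)d\theta .
\end{equation}
So $F_q$ is odd in $y$, and depends only on $q$ near the segment with ends $x\pm y/2$. For a test function $\chi$, the product $\chi q$ is again the $(m-1)$th derivative of an $L^2_{loc}$ function. If $q$ has compact support,
\begin{equation}\label{symbol}
\hat F_q(\xi,y)=\hat q(\xi)y^m\hat P(\xi y),\qquad(i\xi)^{m-1}y^m\hat P(\xi y)=y\int\cos(\theta\xi y)\mu(d\theta).
\end{equation}

For an open set $I$ and $k>0$, define
\[
N_n(q,k,I)=\sup\big\{k^n|\langle q,\phi\rangle|:\phi\in C_c^\infty(I),\ \|\phi\|_2^2+k^{2n}\|\phi^{(n)}\|_2^2\le1\big\}.
\]
We omit $n$ when $n=m$, and $I$ when $I=\R$. Thus
\[
N_n(q,k)^2=\frac1{2\pi}\int\frac{k^{2n}|\hat q(\xi)|^2}{1+(k\xi)^{2n}}d\xi .
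\]
Fix an even $\tau\in C_c^\infty(\R)$ with $\hat\tau(\xi)=1+O(|\xi|^m)$, and put $\tau_k=k^{-1}\tau(\cdot/k)$.

\begin{lemma}\label{norm}
\begin{enumerate}
\item $N_n$ increases with $k$ and with $I$, and $k^{-n}N_n$ decreases with $k$. The square $N_n^2$ is additive over disjoint open sets.
\item If $\chi\in C_c^\infty(I)$ and $|\chi^{(i)}|\le Ck^{-i}$ for $i\le n$, then $N_n(\chi q,k)\le C'N_n(q,k,I)$.
\item If $I$ is bounded, then $N(q,k,I)\le k\|g\|_{L^2(I)}$, and $N(q,k,I)=o(k)$ as $k\to0$.
\item If $q$ has compact support, then for all $k,k'>0$ and $i\ge0$,
\[
N(q-\tau_k*q,k')\le CN(q,k),\qquad k^{m+i}\|(\tau_k*q)^{(i)}\|_2\le C_iN(q,k).
\]
\item Let $I\Subset I'$ be bounded intervals and $\phi\in L^2_{loc}$. For small $k$,
\[
N_n(\phi^{(n)},k,I)\le C\omega_n(\phi,k,I'),\qquad\omega_n(\phi,k,I)\le CN_n(\phi^{(n)},k,I').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is immediate. The admissible test functions satisfy $k^i\|\phi^{(i)}\|_2\le1$ for $i\le n$. This gives item 2 and the first part of item 3. The second part follows by approximating $g$ with smooth functions. Item 4 follows from the Fourier formula for $N$.

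For item 5, recall that on $I$ one can write $\phi=\phi_0+\phi_1$ with
\[
\|\phi_0\|_{L^2(I)}+k^n\|\phi_1^{(n)}\|_{L^2(I)}\le C\omega_n(\phi,k,I');
\]
see \cite[Chapter 6, Theorem 2.4]{DL}. This yields the first bound. For the second, multiply $\phi^{(n)}$ by a cutoff supported in $I'$ and equal to $1$ near $\bar I$. Then use Plancherel's identity and item 2.
\end{proof}

\subsection{The sufficient conditions}

Inequality (\ref{besselc}) is sharp enough for frequencies below $1/h$. Above them we use the following estimate, proved in the Appendix.

\begin{lemma}\label{high}
Assume (S). For every interval $J$, all $|\theta|\le\frac12$ and $\xi\ne0$,
\[
\E\Big|\int_Je^{i\xi S_s}\Delta_s\cos(\theta\xi\Delta_s)ds\Big|^2\le C|J|\,\eps\,\xi^{-2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}, (c) implies (b)]
By (\ref{besselc}), Lemma \ref{high} and (\ref{symbol}),
\[
\E\Big|\frac1\eps\int_Je^{i\xi S_s}\Delta_s^m\hat P(\xi\Delta_s)ds\Big|^2\le\frac{C|J|}\eps\min(h^{2m},\xi^{-2m}).
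\]
So (\ref{planch}) gives, for compactly supported $q$,
\begin{equation}\label{upper}
\bE\,\cR(q,J)^2\le C|J|\,\eps^{-1}N(q,h)^2 .
\end{equation}
For general $q$, take a test function $\chi$ equal to $1$ near $[-R,R]$. By (\ref{upper}), Lemma \ref{start} and Lemma \ref{norm},
\[
\E\,\cR(\chi q,[0,t])^2\le C\eps^{-1}N(\chi q,h)^2\to0 .
\]
The remainders of $q$ and $\chi q$ coincide when $\sup_{[0,T+1]}|X|\le R$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonstatIto}]
Take $\chi$ as above. If $\Delta$ is an increment of $X$ over a time interval of length $r$, then (\ref{symbol}) and Lemma \ref{norm} give
\[
\int\E F_{\chi q}(x,\Delta)^2dx\le C\delta(r)^2N_{m-1}(\chi q,\delta(r))^2=o(r).
\]
So (b) follows from Theorem \ref{weighted}.

For a partition into intervals $[s_j,t_j]$ we must show that $\sum_jF_q(S^j,\Delta^j)\to0$. Consider first the intervals with $t_j\le\sqrt2s_j$. Group them according to $s_j\in[a,\sqrt2a)$, with $a=2^{-n/2}t$. Each group lies in $[a,2a]$. By Plancherel's identity and (\ref{bessel}), its sum for $\chi q$ has $\bE$-second moment at most $o(1)\,a$, uniformly in $a$. Lemma \ref{start} handles these terms.

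For the remaining intervals, the $t_j$ grow at least geometrically and are at most $C$ times the mesh. Hence $\sum\E|\Delta^j|\le C\,\mathrm{mesh}^\kappa$ over these $j$. This suffices, since $|F_q(x,y)|\le C|y|$ on bounded sets.
\end{proof}

\subsection{The necessary condition}

Since (b) implies (a), it remains to show that (a) implies (c). A lower bound on the variance would not be enough, because the convergence is only in probability and $g$ may be much rougher in some regions than in others. We select a scale and a region where the failure of (c) is extremal. We then test the remainder against a variable which sees only that region.

Decreasing $\kappa$, assume $\delta(r)=o(r^\kappa)$ and $\kappa<1/2$. Let $J=[T/2,T]$ and $\Lambda=h^2/\eps$. Under $\bP$ the paths $x+X$ and $x+Y$ have the same law, and from now on we use $x+Y$. The test variable is constructed in the Appendix.

\begin{lemma}\label{test}
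Let $\eps\to0$ along a sequence on which $\Lambda\to\infty$ and $\eps\gamma'(\eps-)\ge\kappa h^2/m$. Let $\varphi\in C_c^\infty(\R)$ depend on $\eps$, with $\|\varphi\|_2+h\|\varphi'\|_2\le C$. There are variables $U$ and $\Gamma(q)$, the latter linear in $q\in C_c^\infty(\R)$, which vanish unless $x+Y$ meets $\operatorname{supp}\varphi$ during $J$. With $\|q\|_*=\eps^{-1/2}h^m(\|q\|_2+h\|q'\|_2)$, they satisfy the following for small $\eps$.
\begin{enumerate}
\item $\bE[\psi(\cR(q,J))U]=\bE[\psi'(\cR(q,J))\Gamma(q)]$ for all $\psi\in C_b^1$.
\item $\bE U^2\le C$, and $\bE[\Xi U]\to0$ for every fixed function $\Xi\in L^2(\bP)$ of $(x,Y)$.
\item $\bE[|\Gamma(q)|1_A]\le C\|q\|_*\bP(A)^{1/4}$ for every measurable $A$.
\item If the supports of $q$ and $\varphi$ are at distance at least $\Lambda^{-\kappa/6}$, then $\bE|\Gamma(q)|\le C_n\Lambda^{-n}\|q\|_*$ for every $n$.
\item $\bE\,\Gamma(q)=\eps^{-1/2}h^m\int\hat q\,\overline{\hat\varphi}\,\mathfrak m\,d\xi$, where, with constants depending only on $T,\kappa,\nu$,
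\[
|\mathfrak m(\xi)|\le C(1+|h\xi|)^{m+1},\qquad\operatorname{Re}\mathfrak m(\xi)\ge c-C|h\xi|(1+|h\xi|)^m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}, (a) implies (c)]
\step{Step 0: setup.} Suppose that (a) holds and (c) fails. By Lemma \ref{norm} there are $I_0=(-r_0,r_0)$, $w_0>0$ and a sequence $\eps_0\to0$ such that
\[
N(q,\delta(\eps_0),I_0)^2\ge w_0\eps_0 .
\]
Four large integers $K,M,L,R$ will be chosen at the end, in this order. Constants do not depend on them unless a subscript says so. The symbol $o(1)$ refers to the sequence, with these integers fixed.

\step{Step 1: choice of scale and region.} Put $r_{j+1}=r_j+2^{-j\kappa/8}$ and $I_j=(-r_j,r_j)$. The $r_j$ increase to a finite limit $r_\infty$. For each $\eps_0$, let $(j,\eps)$ maximize
\[
2^{-j}\,\frac{N(q,K\delta(\eps),I_j)^2}{\delta(\eps)\eps^\kappa}\qquad\text{over }j\ge0,\ 0<\eps\le\eps_0 .
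\]
The maximum exists by items 1 and 3 of Lemma \ref{norm}. Put
\[
w=\eps^{-1}N(q,Kh,I_j)^2,\qquad\eta=2^{-j\kappa/8}.
\]
Concavity of $\gamma$ makes $\delta(r)r^{\kappa-1}$ nonincreasing, so comparison with $(0,\eps_0)$ gives $w\ge2^jw_0$. Item 3 gives $w=o(\Lambda)$. Therefore $\Lambda\to\infty$, and eventually
\begin{equation}\label{eta}
\eta\ge\Lambda^{-\kappa/8},\qquad h\le\eps^\kappa\le\Lambda^{-\kappa}.
\end{equation}
For $r\le\eps$, item 1 and comparison with $(j,r)$ give
\[
(\delta(r)/h)^{2m}\eps w\le N(q,K\delta(r),I_j)^2\le(r/\eps)^\kappa\eps w .
\]
Thus $\gamma(r)\le h^2(r/\eps)^{\kappa/m}$, and so $\eps\gamma'(\eps-)\ge\kappa h^2/m$, as Lemma \ref{test} requires. Comparison with $(j+1,r)$, where $\delta(r)=h/b$, gives
\begin{equation}\label{tail}
N(q,Kh/b,I_{j+1})^2\le2\eps w/b\qquad(b\ge1).
\end{equation}

Put $W=\cR(q,J)/\sqrt w$. By (a), along a subsequence $\cR(q,J)$ converges $\mathbf P$-a.s., and hence $\bP$-a.e.\ by Lemma \ref{start}. We may also assume that $w$ converges in $[w_0,\infty]$. Then $W\to W_\infty$, $\bP$-a.e., with $W_\infty$ finite.

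\step{Step 2: splitting $q$.} The set $I_{j+1}\setminus I_j$ contains $M$ disjoint shells $\{a<|x|<a+\eta/M\}$. By (\ref{tail}) and additivity, one of them, $B$, has $N(q,Kh,B)^2\le2\eps w/M$. Take $R>r_\infty+1$. Choose test functions $\chi_1,\chi_2,\chi_3$, whose sum is $1$ near $[-R,R]$ and whose $i$th derivatives are bounded by $C_i(M/\eta)^i$, such that:
\begin{itemize}
\item $\chi_1=1$ on $I_j$, and $\operatorname{supp}\chi_1\subset I_{j+1}$;
\item $\operatorname{supp}\chi_2\subset B$;
\item $\operatorname{supp}\chi_3\subset(-R-1,R+1)$, at distance at least $\eta/(3M)$ from $\operatorname{supp}\chi_1$.
\end{itemize}
Put $q_i=\chi_iq$. By (\ref{eta}), eventually $Kh\le\eta/M$. So Lemma \ref{norm} gives, for $b\ge1$,
\begin{equation}\label{q1}
N(q_1,Kh)^2\ge\eps w,\qquad N(q_1,Kh/b)^2\le C\eps w/b ,
\end{equation}
together with $N(q_2,Kh)^2\le C\eps w/M$ and $N(q_3,h/\Lambda)^2\le C_R\,\eps/\Lambda$. Define
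\[
\tilde q_1=\tau_{Kh/M}*q_1,\qquad\tilde q_3=\tau_{h/\Lambda}*q_3,\qquad\tilde W=\cR(\tilde q_1+\tilde q_3,J)/\sqrt w .
\]
Let $E_R$ be the set where $|x+Y|\le R$ on $[0,T+1]$. There, $W-\tilde W$ is the normalized remainder of $(q_1-\tilde q_1)+q_2+(q_3-\tilde q_3)$. By (\ref{upper}) and item 4 of Lemma \ref{norm},
\begin{equation}\label{approx}
\bE[(W-\tilde W)^21_{E_R}]\le C/M+o(1).
\end{equation}
The same item gives $\|\tilde q_1\|_*\le C_{K,M}\sqrt w$ and $\|\tilde q_3\|_*\le C_R\Lambda^{m+1}$.

\step{Step 3: lower bound.} Let $k=Kh/b$. By (\ref{q1}) and Lemma \ref{norm},
\[
\sqrt{\eps w}\le N(q_1,Kh)\le(Kh)^m\|\tau_k*q_1\|_2+C\sqrt{\eps w/b}.
\]
Fix $b$, independently of $K,M,L,R$, so that the last term is at most $\frac12\sqrt{\eps w}$. Put
\[
\varphi=\frac{(Kh)^m}{\sqrt{\eps w}}\,\tau_k*\tau_k*q_1,\qquad
\mathfrak n(d\xi)=\frac{(Kh)^{2m}}{\eps w}|\hat q_1(\xi)|^2\hat\tau(k\xi)^2d\xi .
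\]
The positive measure $\mathfrak n$ has mass at least $c$. Since $N(q_1,Kh)^2\le C\eps w$ and $\hat\tau$ decays rapidly,
\[
\int(1+|Kh\xi|)^{m+2}\mathfrak n(d\xi)\le C,\qquad\|\varphi\|_2+h\|\varphi'\|_2\le C .
\]
Apply Lemma \ref{test} with this $\varphi$, and put $\Gamma_i=\Gamma(\tilde q_i)/\sqrt w$ for $i=1,3$. Its item 5, with $|\hat\tau(y)-1|\le C|y|$, gives
\begin{equation}\label{lower}
\bE\,\Gamma_1=K^{-m}\operatorname{Re}\int\hat\tau(Kh\xi/M)\,\mathfrak m(\xi)\,\mathfrak n(d\xi)\ge K^{-m}(c-C/K-C/M).
\end{equation}
By (\ref{eta}), the supports of $\varphi$ and $\tilde q_3$ are eventually at distance at least $\Lambda^{-\kappa/6}$. So its item 4 gives $\bE|\Gamma_3|=o(1)$.

\step{Step 4: conclusion.} Let $E_0$ be the set where $x+Y$ meets $[-r_\infty-1,r_\infty+1]$ during $J$. It has finite measure, since $\E\sup_J|Y|<\infty$. The variables $U$ and $\Gamma_1$ vanish outside $E_0$, and $p_R=\bP(E_0\setminus E_R)\to0$ as $R\to\infty$. Take $\psi\in C^1$ with $\psi(y)=y$ on $[-L,L]$, $0\le\psi'\le1$ and $|\psi|\le2L$. Item 1 of Lemma \ref{test} gives
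\begin{equation}\label{ibp}
\bE[\psi(\tilde W)U]=\bE[\psi'(\tilde W)(\Gamma_1+\Gamma_3)].
\end{equation}
By dominated convergence, $\psi(W)1_{E_0}\to\psi(W_\infty)1_{E_0}$ in $L^2(\bP)$. So $\bE[\psi(W)U]\to0$ by item 2. With (\ref{approx}), the left side of (\ref{ibp}) is at most
\[
CM^{-1/2}+CLp_R^{1/2}+o(1).
\]
By item 3, the right side is at least
\[
\bE\,\Gamma_1-C_{K,M}\,\bP(E_0\cap\{|\tilde W|>L\})^{1/4}-o(1).
\]
By (\ref{approx}) again,
\[
\bP(E_0\cap\{|\tilde W|>L\})\le\bP(E_0\cap\{|W_\infty|>L/3\})+CL^{-2}+p_R+o(1).
\]
Choose $K$ so that $c-C/K\ge c/2$ in (\ref{lower}). This fixes $W_\infty$. Then choose $M$, $L$ and $R$ large, in turn. The limit superior of the left side of (\ref{ibp}) is then smaller than the limit inferior of the right side, a contradiction.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{triple}]
From the covariance of $Y$,
\[
\hat\rho(a)=\frac{2(1-\cos\eps a)}{h^2a^2}\int(1-\cos\ell a)\lambda(d\ell)\ge0 .
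\]
Since $\Psi$ is the product of the $\eps$-increments of $\rho$ and of $\rho^2$, Parseval's identity gives
\[
\int\Psi=\frac1{4\pi^2}\iint2(1-\cos\eps(a+b))\,\hat\rho(a)\hat\rho(b)\hat\rho(a+b)\,da\,db .
\]
Without the factor $2(1-\cos\eps(a+b))\le4$, the right side is $\int\rho^3$. This proves the first inequality.

For the second, keep only $\eps a,\eps b\in[1,2]$, and only $\ell\ge\eps$ in each of the three factors $\hat\rho$. Since $\lambda[\eps,\infty)=\gamma'(\eps-)$, after rescaling it suffices to show that
\[
\iint_{[1,2]^2}(1-\cos\ell_1a)(1-\cos\ell_2b)(1-\cos\ell_3(a+b))\,da\,db\ge c
\]
for all $\ell_1,\ell_2,\ell_3\ge1$. Each factor is smaller than $y$ only on a set of area at most $C\sqrt y$, uniformly in $\ell_i\ge1$. Taking $y$ small proves the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{high}]
Let $\Xi_s$ be the integrand. Cut $J$ into consecutive blocks $B_i$ of length $\eps$, the last possibly shorter. By stationarity of the increments, the second moment is at most
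\[
5\sum_i\E\Big|\int_{B_i}\Xi_sds\Big|^2+2|J|\int_{2\eps}^\infty|\E[\Xi_u\overline{\Xi_0}]|\,du .
\]
For centered jointly Gaussian variables we shall use
\begin{equation}\label{gauss}
\E[e^{i\xi Z}AB]=e^{-\xi^2\E Z^2/2}\big(\E[AB]-\xi^2\E[ZA]\E[ZB]\big).
\end{equation}

\step{Step 1: diagonal.} The variable $\Xi_s$ is the mean of $e^{i\xi(S_s\pm\theta\Delta_s)}\Delta_s$, and we treat each sign separately. At a lag $u\le\eps$, the difference of the phases is $\xi Z$, where
\[
Z=a(Y_{u+\eps}-Y_\eps)+(1-a)(Y_u-Y_0),\qquad a=\tfrac12\pm\theta .
\]
These two increments have covariance at least $-\gamma(u)/2$. So $\E Z^2\ge\gamma(u)/4\ge uh^2/(4\eps)$. By (\ref{gauss}),
\[
|\E[e^{i\xi Z}\Delta_0\Delta_u]|\le Ch^2e^{-\xi^2h^2u/(16\eps)}.
\]
Integrating in $u$ bounds the $i$th block by $C|B_i|\eps\xi^{-2}$.

\step{Step 2: off-diagonal.} Let $u\ge2\eps$. Put $\Theta=\E[\Delta_0\Delta_u]$ and
\[
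\alpha=\E[(S_u-S_0)\Delta_0]=\E[(S_u-S_0)\Delta_u]=\tfrac14(\gamma(u+\eps)-\gamma(u-\eps)).
\]
Then $|\Theta|\le h^2$ and $0\le\alpha\le\min(h^2,\eps\gamma'(u-\eps))$ for almost every $u$. For $a,b=\pm1$, the variable $S_u-S_0+\theta(a\Delta_0+b\Delta_u)$ has variance
\[
V(a,b)=\E(S_u-S_0)^2+2\theta^2h^2+2\theta\alpha(a+b)+2\theta^2\Theta ab .
\]
It is a convex combination of the four increments from $\{0,\eps\}$ to $\{u,u+\eps\}$. These have variances at least $\gamma(u-\eps)$, and covariances at least $\gamma(u-\eps)-\gamma(\eps)\ge0$. Hence $V\ge\gamma(u-\eps)/4$ at the corners of $[-1,1]^2$. The same bound holds on the whole square, because $V$ is affine in each variable. By (\ref{gauss}),
\[
\E[\Xi_u\overline{\Xi_0}]=\frac14\sum_{a,b=\pm1}ab\,Q(a,b)=\frac14\iint_{[-1,1]^2}\partial_a\partial_bQ\,da\,db,
\]
where
\[
Q=e^{-\xi^2V/2}\big[ab\Theta-\xi^2(a\alpha+\theta h^2+ab\theta\Theta)(b\alpha+\theta h^2+ab\theta\Theta)\big].
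\]
Every term of $\partial_a\partial_bQ$ contains a factor $\Theta$ or $\alpha^2$. Differentiating, and then using $\gamma(u-\eps)\ge h^2$, we get
\begin{align*}
|\partial_a\partial_bQ|&\le C(1+\xi^2h^2)^3(|\Theta|+\xi^2\alpha^2)e^{-\xi^2\gamma(u-\eps)/8}\\
&\le\frac C{\xi^2h^2}\Big(|\Theta|+\eps h^2\,\xi^2\gamma'(u-\eps)e^{-\xi^2\gamma(u-\eps)/16}\Big).
\end{align*}
The first summand in the parentheses has integral at most $C\eps h^2$ by (\ref{rho}). So does the second, which is an exact derivative. This completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{test}]
\step{Step 0: construction.} Put $\ell_0=\Lambda^{-1/2}$, so that $\ell_0\ge\eps$. Let $\bar Y$ be the part of (\ref{Y}) which comes from $\ell\le\ell_0$, and put
\[
\bar\rho(r)=h^{-2}\E[(\bar Y_\eps-\bar Y_0)(\bar Y_{r+\eps}-\bar Y_r)].
\]
Then $|\bar\rho|\le1$, and $\bar\rho(r)=0$ for $|r|\ge\ell_0+\eps$. Applying (\ref{rho}) to $\bar Y$ and to $Y-\bar Y$ gives
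\begin{equation}\label{rhobar}
\int|\bar\rho|\le3\eps,\qquad\int|\rho-\bar\rho|\le\frac{3\eps^2}{h^2}\lambda(\ell_0,\infty)\le\frac{3\eps\gamma(\ell_0)}{\Lambda\ell_0}=o(\eps).
\end{equation}
Let $e_s=(2\bar Y_s-\bar Y_{s-\eps}-\bar Y_{s+\eps})/h$, and let $\partial_s$ denote the Malliavin derivative in the direction $e_s$. Thus
\[
\partial_sY_t=\E[Y_te_s]=h\bar\rho(t-s).
\]
With $F_t=F_q(x+S_t,\Delta_t)$, where $S_t=\frac12(Y_t+Y_{t+\eps})$, define
\begin{gather*}
u_s=\sgn\Big(\int P\Big)\,\varphi(x+Y_s)\,(D_{s-\eps}^2-D_s^2),\\
U=\eps^{-1/2}\int_J(u_se_s-\partial_su_s)ds,\qquad\Gamma(q)=\eps^{-3/2}\iint_{J^2}u_s\,\partial_sF_t\,ds\,dt .
\end{gather*}
The variable $U$ is the divergence of $\eps^{-1/2}\int_Ju_se_sds$. Item 1 is the duality between divergence and derivative, integrated in $x$.

\step{Step 1: item 2.} The variance formula for a divergence \cite[Proposition 1.3.1]{N} gives
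\[
\bE U^2=\frac1\eps\iint_{J^2}\bE\big[u_su_t\E[e_se_t]+\partial_tu_s\,\partial_su_t\big]ds\,dt .
\]
Here $\E[e_se_t]$ is a second difference of $\bar\rho$, so $\int|\E[e_se_t]|dt\le12\eps$. Integrating first in $x$, we find
\[
\bE u_s^2\le C,\qquad\bE(\partial_tu_s)^2\le C\sum_{i=-1}^1\bar\rho(s-t+i\eps)^2 .
\]
Hence $\bE U^2\le C$. Now let $\Xi=a(x)\phi(Y_{t_1},\dots,Y_{t_n})$ with $a\in L^2$ and $\phi\in C_b^1$. Duality and (\ref{rhobar}) give $|\bE[\Xi U]|\le C_\Xi h\sqrt\eps$. Such $\Xi$ are total, so item 2 follows.

\step{Step 2: items 3 and 4.} Write $r=t-s$ and $y_\theta=x+S_t+\theta\Delta_t$. By (\ref{peano}),
\begin{equation}\label{dF}
\partial_sF_t=h^m\int P(\theta)\big[mD_t^{m-1}q(y_\theta)\,b(r)+hD_t^mq'(y_\theta)\,b_\theta(r)\big]d\theta,
\end{equation}
where
\[
b(r)=\bar\rho(r+\eps)-\bar\rho(r),\qquad b_\theta(r)=(\tfrac12+\theta)\bar\rho(r+\eps)+(\tfrac12-\theta)\bar\rho(r).
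\]
So $|\partial_sF_t|\le G_t(|\bar\rho(r)|+|\bar\rho(r+\eps)|)$, with
\[
G_t=Ch^m(1+|D_t|^m)\int_{-1/2}^{1/2}(|q|+h|q'|)(y_\theta)d\theta,\qquad\bE G_t^2\le C\eps\|q\|_*^2 .
\]
Young's inequality gives
\begin{equation}\label{young}
|\Gamma(q)|\le C\eps^{-1/2}\Big(\int_Ju_s^2ds\Big)^{1/2}\Big(\int_JG_t^2dt\Big)^{1/2}.
\end{equation}

Integration of $\varphi^2(x+Y_s)\varphi^2(x+Y_t)$ in $x$ produces a function of $Z=Y_t-Y_s$ whose $L^1$ norm is $\|\varphi\|_2^4$. Given $Z$, the remaining factor of $u_s^2u_t^2$ has conditional mean at most $C(1+|Z|/\|Z\|_{L^2})^8$. Therefore
\[
\bE[u_s^2u_t^2]\le C/\delta(|t-s|)\le C|t-s|^{-1/2},
\]
and $\bE(\int_Ju_s^2ds)^2\le C$. Item 3 follows from (\ref{young}) by H\"older's inequality.

In the situation of item 4, $\Gamma(q)$ vanishes unless $Y$ moves by at least $\Lambda^{-\kappa/6}$ within a time $4\ell_0$. This event $A$ does not involve $x$. On it, the $\kappa/2$-H\"older norm of $Y$ on $[0,T+1]$ is at least $c\Lambda^{\kappa/12}$. That norm has moments of all orders, so $\mathbf P(A)\le C_n\Lambda^{-n}$ for every $n$. Since $\bE[u_s^21_A]\le C\mathbf P(A)^{1/2}$, item 4 follows from (\ref{young}).

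\step{Step 3: item 5.} Put $z=h\xi$ and $Z=S_t+\theta\Delta_t-Y_s$. By (\ref{dF}) and Plancherel's identity, the formula in item 5 holds with
\begin{multline*}
\mathfrak m(\xi)=\frac{\sgn\int P}{2\pi\eps}\iint_{J^2}ds\,dt\int d\theta\,P(\theta)\\
\times\E\Big[e^{i\xi Z}\big(mD_t^{m-1}b(r)+izD_t^mb_\theta(r)\big)(D_{s-\eps}^2-D_s^2)\Big].
\end{multline*}
By (\ref{rhobar}), the term with $b_\theta$ is $O(|z|)$. For a polynomial $Q$ in the vector $D=(D_t,D_{s-\eps},D_s)$,
\[
\E[e^{i\xi Z}Q(D)]=e^{-\xi^2\E Z^2/2}\,\E\,Q(D+i\xi\E[ZD]).
\]
By (\ref{rho}), $|\xi\E[ZD]|\le C|z|$ and $\E Z^2=\gamma(|r|)+O(h^2)$. Moreover
\[
\E[D_t^{m-1}(D_{s-\eps}^2-D_s^2)]=(m-1)(m-2)\,\E\zeta^{m-3}\,\big(\rho(r+\eps)^2-\rho(r)^2\big).
\]
Using (\ref{rhobar}) to replace $\bar\rho$ by $\rho$ in $b$, we obtain, uniformly in $\xi$,
\[
\mathfrak m(\xi)=\frac{c_\nu}\eps\int(|J|-|r|)_+\,e^{-\xi^2\gamma(|r|)/2}\,\Psi(r)\,dr+O\big(|z|(1+|z|)^m\big)+o(1),
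\]
with $c_\nu>0$. Since $\int|\Psi|\le C\eps$, the bound on $|\mathfrak m|$ follows.

The weight in front of $\Psi$ lies in $[0,|J|]$, and equals $|J|+O(\eps+z^2)$ for $|r|\le2\eps$. For $|r|\ge2\eps$ we have $\Psi\le0$. So the integral is at least $|J|\int\Psi-C\eps(\eps+z^2)$. Finally, Lemma \ref{triple} and the hypothesis on $\gamma'(\eps-)$ give $\int\Psi\ge c(\kappa/m)^3\eps$. This proves the bound on $\operatorname{Re}\mathfrak m$.
\end{proof}

\end{document}
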